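\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\GG}{\mathbb G}
\newcommand{\bG}{\mathbf G}
\newcommand{\bL}{\mathbf L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\gh}{\mathfrak h}
\newcommand{\gt}{\mathfrak t}
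\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Och}{\Omega^{\mathrm{ch}}}
\newcommand{\wh}{\widehat}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\no}[1]{{:}#1{:}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Chiral T-duality for torus bundles]{Chiral T-duality for Torus Bundles:\\ Twisted Differentials, Momentum, and Winding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Linshaw and Mathai constructed T-duality isomorphisms for the chiral de Rham complex of a principal circle bundle with flux, compatible with the twisted differentials in weight zero. For principal torus bundles of any rank over any base, we construct a T-duality map that is an isomorphism of complexes in every conformal weight. We then give a form of the duality in which the two spacetimes play the same role and no quotient is taken. We prove that Heluani's $H$-twisted chiral de Rham complex of a torus bundle can be extended by winding sectors if and only if a T-dual exists, and we classify the extensions. Each extension is a sheaf of $N=1$ superconformal vertex algebras whose zero momentum part is the twisted chiral de Rham complex of a T-dual. T-duality is an isomorphism of these sheaves which exchanges momentum and winding. On the Ramond sectors it shifts parity by the rank of the torus, intertwines the supercharges, and extends the Hori transform.
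\end{abstract}

\maketitle

\section*{Introduction}

Vertex algebras make it possible to study the loop space of a spacetime $Z$ by local calculations on $Z$ itself. The basic example is the chiral de Rham complex $\Och_Z$ of Malikov, Schechtman and Vaintrob \cite{MSV}, a sheaf of vertex algebras whose weight zero part is the de Rham complex. A closed $3$-form $H$ can be brought into this picture in two ways. Linshaw and Mathai \cite{LM1} extended $d_H=d+H\wedge$ to a differential $D_H$ on $\Och_Z$, whose closed elements they proposed as Ramond-Ramond fields. Heluani \cite{He} attached a sheaf of supersymmetric vertex algebras to any Courant algebroid, and for the exact Courant algebroid defined by $H$ this gives a sheaf $\cU^H_Z$ in which the flux enters the operator products. This paper is about the behaviour of both structures under T-duality.

\subsection{T-duality}
Let $(Z,H)$ and $(\wh Z,\wh H)$ be T-dual principal bundles over $M$, with structure groups $\TT$ and $\wh\TT$ of rank $n$. By \cite{BEM,BHM}, the Hori transform is an isomorphism of complexes
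\[
T:(\Omega^\bullet(Z)^{\TT},d_H)\longrightarrow(\Omega^{\bullet+n}(\wh Z)^{\wh\TT},d_{\wh H}),
\]
and by \cite{CG} it is compatible with an isomorphism $\tau$ of the invariant Courant algebroids.

Two chiral versions are known, both for $n=1$. The main theorem of \cite{LM1} extends $T$ to a linear isomorphism $\cQ_Z\to\cQ_{\wh Z}$, where $\cQ_Z$ is a central quotient of the $i\mathbb R[t]$-invariant chiral de Rham complex. It is a chain map in weight zero. In positive weight, the cohomology groups are compared by a separate calculation, for $Z$ of finite topological type. The later paper \cite{LM2} maps the whole chiral de Rham complex of $Z$ isomorphically onto an \emph{exotic} chiral de Rham complex, which extends the exotic forms of Han and Mathai \cite{HM2}. As its authors explain, that map intertwines the differentials only in weight zero, and its target is only filtered by weight. Moreover, the image of the invariant sections is not presented as a subquotient of $\Och_{\wh Z}$, so the two spacetimes play different roles.

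Our first result concerns the differentials. For every $n$ and every $M$, Theorem \ref{thm:chain} gives a weight-preserving isomorphism
\begin{equation}\label{intro:chain}
T^{\ch}:\cQ_Z\longrightarrow\cQ_{\wh Z},\qquad T^{\ch}D_H=(-1)^nD_{\wh H}T^{\ch}\quad\text{in all weights},
\end{equation}
which equals $T$ in weight zero. It is induced by an isomorphism of complexes from the whole of $(\Och(Z),D_H)$ onto a weight-graded exotic complex with an explicit differential.

Our second and main result removes the asymmetry between $Z$ and $\wh Z$. The Fourier modes of $\cU^H_Z$ along the fibres describe momentum, and what is missing is winding. Let $\cU(Z,H)$ be the sheaf on $M$ of sections of $\cU_Z^H$ with finitely many Fourier modes. A \emph{winding extension} of $\cU(Z,H)$ is obtained by adjoining, locally, the exponentials of fields whose superpartners are the contractions along the fibres (Definition \ref{def:winding}). The definition makes no reference to a dual space. We prove the following.
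\begin{enumerate}
\item For an invariant closed $3$-form $H$, a winding extension exists if and only if $(Z,H)$ has a T-dual. The extensions are classified by $n$-tuples of line bundles with connection, and these determine the dual bundle (Theorem \ref{thm:class}).
\item For a T-dual pair, the corresponding winding extensions are isomorphic,
\begin{equation}\label{intro:main}
\tau^{\ch}:\cV(Z,H)\stackrel{\cong}{\longrightarrow}\cV(\wh Z,\wh H),
\end{equation}
by a map that exchanges momentum and winding. Thus $\cU(Z,H)$ and $\cU(\wh Z,\wh H)$ lie in one sheaf of vertex algebras, and they meet in their full invariant subalgebras (Theorem \ref{thm:amalgam} and Corollary \ref{cor:main}).
\item The map \eqref{intro:main} preserves an $N=1$ superconformal vector of central charge $3\dim Z$. The two Ramond sectors are isomorphic with parity shift $n$. The supercharge restricts to $d_H$ on differential forms, and its cohomology on level-matched states is $H^\bullet(Z,H)$ (Theorem \ref{thm:ramond}).
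\end{enumerate}

Several ingredients come from earlier work. The role of momentum and winding lattices in the vertex algebra of a torus is well known; see \cite{KO}. Aldi and Heluani \cite{AH} identified the Hamiltonian state space of a torus with the lattice vertex algebra that is our local model. For the $3$-torus with flux they described winding states by line bundles with Chern class $\iota_wH$, and they found that the result is not a vertex algebra when all three directions are doubled. This agrees with the obstruction in (1). Families of vertex algebras over a base, subject to an anomaly condition, appear in \cite{DS,Ch}. The isomorphism of the invariant subalgebras alone follows quite formally from \cite{CG} and \cite{He}, and T-duality for invariant sections is used in a related way in \cite{ADG}. Our supercharge is a chiral counterpart of the equivariantly flat superconnection on loop space of \cite{HM1}.

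\subsection{Outline of paper}
In \S\ref{s:courant} and \S\ref{s:vertex} we fix conventions and collect what we need about free fermions and lattice vertex algebras. In \S\ref{s:cdr} we separate the fibre fermions from the chiral de Rham complex of a torus bundle. In \S\ref{s:sheaves} we recall Heluani's sheaf and define winding extensions. In \S\ref{s:tdual} we review classical T-duality, and in \S\ref{s:chiral} we prove the main results.

\tableofcontents

\section{Courant algebroids on principal torus bundles}\label{s:courant}

Functions, forms, vector fields and connections are complex valued, and repeated indices are summed. Let $\TT$ be a compact torus of rank $n$, with cocharacter lattice $\Lambda$ and character lattice $\Lambda^*$. Fix dual bases $w_a$ and $p^a$ of these lattices, and put
\[
\gt=\Lambda\otimes\CC,\qquad \Gamma=\Lambda\oplus\Lambda^*,\qquad \gh=\Gamma\otimes\CC,\qquad \la(w,p),(w',p')\ra=p(w')+p'(w).
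\]
We call $w$ the \emph{winding} and $p$ the \emph{momentum} of $(w,p)\in\Gamma$. We use the $\gt$-valued coordinate $\theta$ on $\TT$ for which the characters are $e^{\la p,\theta\ra}$.

Let $\pi:Z\to M$ be a principal $\TT$-bundle, with $\dim M=m$. For $\xi\in\gt$, let $X_\xi$ be the vertical vector field with $X_\xi\theta=\xi$, and write $X_a=X_{w_a}$. A connection is an invariant $\gt$-valued $1$-form $A=A^aw_a$ with $A(X_\xi)=\xi$. Its curvature is $F=dA$, and $X^h$ denotes the horizontal lift of a vector field $X$ on $M$.

For a closed $3$-form $H$, the bundle $TZ\oplus T^*Z$ is a Courant algebroid with
\[
\la X+\alpha,Y+\beta\ra=\alpha(Y)+\beta(X),\qquad [X+\alpha,Y+\beta]_H=[X,Y]+\mathrm{Lie}_X\beta-\iota_Yd\alpha+\iota_X\iota_YH .
\]
Its sections act on forms by $(X+\alpha)\cdot\omega=\iota_X\omega+\alpha\wedge\omega$, and
\begin{equation}\label{derived}
[[d_H,e\,\cdot\,],e'\cdot\,]=[e,e']_H\cdot\,,\qquad [e,e']_H+[e',e]_H=d\la e,e'\ra .
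\end{equation}
If $H=dB$, conjugation by $e^B$ shows that
\begin{equation}\label{Bfield}
\Phi_B(X+\alpha)=X+\alpha-\iota_XB
\end{equation}
carries $[\cdot,\cdot]_H$ to $[\cdot,\cdot]_0$.

From now on $H$ is $\TT$-invariant. The inclusion $(\Omega(Z)^\TT,d_H)\subset(\Omega(Z),d_H)$ is then a quasi-isomorphism, by averaging. The invariant sections of $TZ\oplus T^*Z$ are the sections of a Courant algebroid $E$ on $M$. The invariant forms are the sections of an irreducible module for the Clifford algebra bundle of $E$.

\section{Vertex algebras}\label{s:vertex}

Our vertex algebras are superalgebras, and \cite{K} is our general reference. We write $v(z)=Y(v,z)=\sum v_{(k)}z^{-k-1}$ and $\no{uv}=u_{(-1)}v$. A \emph{SUSY vertex algebra} is a vertex algebra with an odd derivation $S$ such that $S^2=\partial$. As in \cite{LM1}, our sheaves are graded, each homogeneous component is a sheaf, and a section is a finite sum of homogeneous sections.

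\subsection{Free fermions}
Let $\cE$ be the $bc$-system of rank $n$. It has odd generators $b_a$ of weight $1$ and $c^a$ of weight $0$, and their only nontrivial OPE is $b_a(z)c^{a'}(y)\sim\delta_a^{a'}(z-y)^{-1}$. For $v$ of weight $r$ we write $v_k=v_{(k+r-1)}$, so that $v_0$ preserves weight.

\begin{lemma}[\cite{GS}]\label{lem:split}
If a vertex algebra $V$ contains $\cE$, then $V\cong\mathrm{Com}(\cE,V)\otimes\cE$.
\end{lemma}

Indeed, each vector is killed by all but finitely many annihilation operators, and such a Clifford module is the tensor product of its vacuum space with the Fock module.

Let $\wh\cE$ be a second copy, with generators $\wh b^a$ of weight $1$ and $\wh c_a$ of weight $0$. The vector $\wh c_{1,0}\cdots\wh c_{n,0}1$ is killed by $\wh c_{a,k}$ for $k\ge0$ and by $\wh b^a_k$ for $k>0$. Fock modules are irreducible and are determined by such conditions, so there is a unique linear isomorphism $t:\cE\to\wh\cE$ with
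\begin{equation}\label{flip}
t(1)=\wh c_{1,0}\cdots\wh c_{n,0}1,\qquad t\,b_{a,k}=(-1)^n\,\wh c_{a,k}\,t,\qquad t\,c^a_k=(-1)^n\,\wh b^a_k\,t .
\end{equation}
It preserves weight and has parity $n$. For a super vector space $V$, we define $1\otimes t:V\otimes\cE\to V\otimes\wh\cE$ by $x\otimes y\mapsto(-1)^{n|x|}x\otimes t(y)$. This map satisfies the last two identities in \eqref{flip}, and $(1\otimes t)P=(-1)^{n|P|}P(1\otimes t)$ for any operator $P$ on $V$.

\subsection{The lattice vertex algebra}
Let $V_\Gamma$ be the vertex algebra of the even lattice $\Gamma$, with cocycle $\epsilon((w,p),(w',p'))=(-1)^{p(w')}$. It has Heisenberg fields $J_\eta$, linear in $\eta\in\gh$, and it is the sum of the Fock modules generated by vectors $e^\lambda$, $\lambda\in\Gamma$. These satisfy
\[
Y(e^\lambda,z)e^\mu=\epsilon(\lambda,\mu)z^{\la\lambda,\mu\ra}E_\lambda(z)e^{\lambda+\mu},\qquad E_\lambda(z)=\exp\Big(\sum_{k\geq1}(J_\lambda)_{(-k)}z^k/k\Big).
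\]
The next lemma is a variant of the usual uniqueness argument for lattice vertex algebras \cite[Chapter 5]{K}. Its point is that no relation between momentum and winding operators is assumed.

\begin{lemma}\label{lem:lattice}
Let $V$ be a vertex algebra with even elements $J_\eta$, linear in $\eta\in\gh$, and $s_\lambda$, $\lambda\in\Lambda\cup\Lambda^*$. Suppose that
\[
J_\eta(z)J_{\eta'}(y)\sim\frac{\la\eta,\eta'\ra}{(z-y)^2},\qquad J_\eta(z)s_\lambda(y)\sim\frac{\la\eta,\lambda\ra s_\lambda(y)}{z-y},\qquad\partial s_\lambda=\no{J_\lambda s_\lambda},
\]
that $s_0=1$, and that $\no{s_\lambda s_\nu}=s_{\lambda+\nu}$ when $\lambda,\nu$ both lie in $\Lambda$ or both lie in $\Lambda^*$. Then there is a unique homomorphism $V_\Gamma\to V$ with $J_\eta\mapsto J_\eta$ and $e^\lambda\mapsto s_\lambda$ for $\lambda\in\Lambda\cup\Lambda^*$.
\end{lemma}

\begin{proof}
For $\mu\in\Gamma$, let $P_\mu\subset V$ consist of the vectors $v$ with $(J_\eta)_{(k)}v=\delta_{k,0}\la\eta,\mu\ra v$ for all $\eta$ and all $k\ge0$. For such $v$, the relation for $\partial s_\lambda$ gives
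\[
\partial_z\,s_\lambda(z)v=\Big(\la\lambda,\mu\ra z^{-1}+\sum_{k\ge1}(J_\lambda)_{(-k)}z^{k-1}\Big)s_\lambda(z)v .
\]
Hence $s_\lambda(z)v=z^{\la\lambda,\mu\ra}E_\lambda(z)R_\lambda v$ for a unique vector $R_\lambda v$. The identity
\begin{equation}\label{Jcomm}
[(J_\eta)_{(k)},s_\lambda(z)]=\la\eta,\lambda\ra z^ks_\lambda(z)
\end{equation}
shows that $R_\lambda v\in P_{\lambda+\mu}$. It also gives $s_\lambda(z)E_\nu(y)=(1-y/z)^{\la\lambda,\nu\ra}E_\nu(y)s_\lambda(z)$, so in the region $|z|>|y|$ we have
\[
s_\lambda(z)s_\nu(y)v=(z-y)^{\la\lambda,\nu\ra}z^{\la\lambda,\mu\ra}y^{\la\nu,\mu\ra}E_\lambda(z)E_\nu(y)R_\lambda R_\nu v .
\]
Locality now forces $R_\lambda R_\nu=(-1)^{\la\lambda,\nu\ra}R_\nu R_\lambda$. If $\lambda,\nu$ lie in the same summand of $\Gamma$, then $\la\lambda,\nu\ra=0$ and $s_\lambda(z)s_\nu$ has no pole. The two fields therefore commute, their product is $s_{\lambda+\nu}(z)$, and $R_\lambda R_\nu=R_{\lambda+\nu}$.

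Let $\phi:V_\Gamma\to V$ be the map of Heisenberg modules with $\phi(e^{(w,p)})=R_wR_p1$. The relations just found say that $R_\lambda\phi(e^\mu)=\epsilon(\lambda,\mu)\phi(e^{\lambda+\mu})$ for $\lambda\in\Lambda\cup\Lambda^*$. Thus $\phi\,Y(e^\lambda,z)=s_\lambda(z)\phi$ on each $e^\mu$, and then on all of $V_\Gamma$ by \eqref{Jcomm}. So $\phi$ preserves the vacuum and intertwines a generating set of fields. It is therefore a homomorphism, and it is unique.
\end{proof}

\section{The chiral de Rham complex of a torus bundle}\label{s:cdr}

We use the smooth chiral de Rham complex as described in \cite[\S3]{LM1}. In coordinates $\gamma^i$ it is generated by the smooth functions and by fields $\beta_i,b_i,c^i$, with nontrivial OPEs $\beta_i(z)f(y)\sim\partial_if(y)(z-y)^{-1}$ and $b_i(z)c^j(y)\sim\delta_i^j(z-y)^{-1}$. Put $Q=\no{\beta_ic^i}$ and $G=\no{b_i\partial\gamma^i}$. The differential is $D=Q_{(0)}$. Forms are the sections of weight zero. A vector field $X$ gives sections $\iota_X$ and $L_X=D\iota_X$ of weight one, whose OPEs with forms and with each other have only simple poles, given by the Cartan calculus.

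The twisted differential is $D_H=D+H_0$, where $H_0=H_{(-1)}$. By \cite[\S3]{LM1}, it squares to zero and its cohomology on $\Och(Z)$ vanishes in positive weight.

\subsection{Separating the fibre fermions}
Fix a connection $A$, and set $b_a=\iota_{X_a}$, $c^a=A^a$ and $L_a=L_{X_a}$. The global sections $b_a,c^a$ generate a copy of $\cE$, so Lemma \ref{lem:split} gives
\[
\pi_*\Och_Z=\cC\otimes\cE,
\]
where $\cC$ is their commutant. The sheaf $\cC$ contains the $L_a$ and the pullbacks of forms on $M$. Define an odd derivation
\[
\nabla=D-(\no{L_ac^a})_0-(\no{F^ab_a})_0 .
\]
In weight zero, $\cC$ consists of the horizontal forms and $\nabla$ is the exterior covariant derivative.

\begin{lemma}\label{lem:DH}
The derivation $\nabla$ preserves $\cC$ and acts on $\cC\otimes\cE$ as $\nabla\otimes1$. If $H=H^{(3)}+A^a\wedge\wh F_a$, where $H^{(3)}$ and $\wh F_a$ are forms on $M$, then
\begin{equation}\label{DH}
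D_H=\nabla+H^{(3)}_0+\sum_{k\in\ZZ}\Big((L_a+\wh F_a)_{-k}\,c^a_k+F^a_{-k}\,b_{a,k}\Big).
\end{equation}
\end{lemma}

\begin{proof}
We have $Db_a=L_a$ and $Dc^a=F^a$, so $\nabla$ kills $b_a$ and $c^a$. A derivation that kills $\cE$ preserves its commutant. Formula \eqref{DH} follows by expanding the weight-preserving modes of $L_a\otimes c^a$, $F^a\otimes b_a$ and $\wh F_a\otimes c^a$.
\end{proof}

\subsection{The central quotient}
Let $\cQ_Z$ be the commutant of the $L_a$ in $\pi_*\Och_Z$, modulo the ideal generated by the $L_a$. Both $D$ and $H_0$ act on it. Since $L_a\in\cC$, we have $\cQ_Z=\cC^{\rm red}\otimes\cE$, where $\cC^{\rm red}$ is the corresponding subquotient of $\cC$.

For $n=1$ this is the sheaf $\pi_*\big((\Och_Z)^{i\mathbb R[t]}/\la L_A\ra\big)$ of \cite{LM1}. It does not matter whether the quotient is taken before or after passing to sections. Indeed, in each weight the Koszul complex of the operators $L_{a,-k}$, $k\ge1$, is a finite resolution of $\cQ_Z$. Its terms are locally isomorphic to finite sums of $C^\infty_M$, so they are soft.

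\begin{lemma}\label{lem:red}
There is an isomorphism $(\Och_M,D)\cong(\cC^{\rm red},\nabla)$ of sheaves of differential vertex algebras, which is the identity on forms and sends $\iota_X$ to $\iota_{X^h}$.
\end{lemma}

\begin{proof}
Trivialize $Z$ over a coordinate open set $U$, and write $A=d\theta+\kappa$. The invariant part of $\Och(U\times\TT)$ is the tensor product of $\Och(U)$, the $bc$-system $\cE'$ generated by $b_a,d\theta^a$, and the Heisenberg algebra generated by $L_a,\partial\theta^a$. The positive modes of $L_a$ act as multiples of the partial derivatives with respect to the $\partial^k\theta^a$. Hence $\cQ_Z(U)=\Och(U)\otimes\cE'$, and $D$ acts on the first factor only.

Let $x=\no{\kappa^ab_a}$. The derivation $x_{(0)}$ preserves weight and lowers the fermion number of $\cE'$, so it is locally nilpotent. The automorphism $u=\exp x_{(0)}$ fixes $b_a$ and all forms on $U$, and
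\[
u(d\theta^a)=A^a,\qquad u(\iota_X)=\iota_X-\no{\kappa^a(X)b_a}=\iota_{X^h}.
\]
Thus $u(\cE')=\cE$, and so $u(\Och(U))=\cC^{\rm red}(U)$. In $\cQ_Z(U)$ we have $Dx=\no{F^ab_a}$ and $x_{(0)}Dx=0$. Therefore $u^{-1}Du=D+(Dx)_{(0)}$, and $u$ commutes with $(Dx)_{(0)}$. Since $\nabla=D-(Dx)_{(0)}$ on the quotient, we get $\nabla u=uD$.

Finally, $\Och(U)$ is generated as a differential vertex algebra by the functions and the $\iota_X$. The images of these do not depend on the trivialization, so the local maps glue.
\end{proof}

\section{Courant algebroids and vertex algebra sheaves}\label{s:sheaves}

\subsection{Heluani's sheaf}
We use the following result (\cite[Proposition 4.6]{He}; see also \cite[Proposition 2]{HZ}). There is a sheaf $\cU^H_Z$ of SUSY vertex algebras generated by the functions $f$ and by odd fields $\psi_e$, linear in sections $e=X+\alpha$ of $TZ\oplus T^*Z$. Writing $J_e=S\psi_e$, the defining relations say that the function $1$ is the vacuum, that functions commute with each other and with the $\psi_e$, and that
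\begin{gather*}
\no{fg}=fg,\qquad\no{f\psi_e}=\psi_{fe},\qquad Sf=\psi_{df},\\
\psi_e(z)\psi_{e'}(y)\sim\frac{\la e,e'\ra(y)}{z-y},\qquad J_e(z)f(y)\sim\frac{(Xf)(y)}{z-y},\qquad J_e(z)\psi_{e'}(y)\sim\frac{\psi_{[e,e']_H}(y)}{z-y}.
\end{gather*}
For $H=0$ this is $\Och_Z$, with $\psi_{X+\alpha}=\iota_X+\alpha$ and $S=D+G_{(0)}$. By \eqref{Bfield}, any primitive $B$ of $H$ on an open set gives an isomorphism $\cU_Z^H\cong\Och_Z$ there. In particular, $e\mapsto\psi_e$ is injective.

The relations are homogeneous if $f,\psi_e,J_e$ have degrees $0,\frac12,1$. We call this degree the \emph{NS-weight}, to distinguish it from the weight used in \S\ref{s:cdr}.

\begin{remark}
The sheaf called $\Omega^{\ch,H}_Z$ in \cite{LM1,LM2} has a different presentation. Its OPE between two vector fields contains $D(\iota_X\iota_YH)$, whereas the relations above give $S\psi_{\iota_X\iota_YH}$. For a $1$-form $\alpha$ we have
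\begin{equation}\label{Salpha}
S\psi_\alpha=d\alpha+\no{\alpha_i\partial\gamma^i},
\end{equation}
so there is an additional term. The untwisting theorem of \cite{LM1} concerns the former presentation, and we do not use it for $\cU^H_Z$.
\end{remark}

The torus acts on $\pi_*\cU^H_Z$. Let $\cU(Z,H)=\bigoplus_{p\in\Lambda^*}\cU(Z,H)_p$ be the sum of the isotypic components. It is a sheaf on $M$, graded by momentum and NS-weight.

\subsection{The local model}
For $U\subset\mathbb R^m$ open, let $E^\flat=TU\oplus T^*U\oplus(U\times\gh)$. Let $u_k$ be its constant frame $\partial_i,d\gamma^i,w_a,p^a$, and let $u^k$ be the dual frame for the pairing. Let $\cE(\gh)$ be generated by odd fields $\psi_\eta$, $\eta\in\gh$, with $\psi_\eta(z)\psi_{\eta'}(y)\sim\la\eta,\eta'\ra(z-y)^{-1}$. Define
\[
\cW(U)=\Och(U)\otimes\cE(\gh)\otimes V_\Gamma=\bigoplus_{\lambda\in\Gamma}\cW_\lambda(U).
\]
Put $\psi_{\partial_i}=b_i$, $\psi_{d\gamma^i}=c^i$, $J_{\partial_i}=\beta_i$, $J_{d\gamma^i}=\partial\gamma^i$, and $\psi_{fu}=\no{f\psi_u}$ for constant $u$. By the Poincar\'e-Birkhoff-Witt property, $\cW_\lambda(U)$ is freely generated from $C^\infty(U)e^\lambda$ by the negative modes of the $J_{u_k}$ and $\psi_{u_k}$. The element
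\begin{equation}\label{G}
\bG=\no{J_{u_k}\psi_{u^k}}
\end{equation}
is the standard $N=1$ superconformal vector of $2(m+n)$ free bosons and fermions \cite[Chapter 5]{K}. Its central charge is $3(m+n)$. The derivation $S=\bG_{(0)}$ makes $\cW(U)$ a SUSY vertex algebra, with $Se^\lambda=\no{\psi_\lambda e^\lambda}$. The Virasoro vector is $\bL=\frac12S\bG$, and $\bL_0$ is the NS-weight. The lowest NS-weight in $\cW_\lambda(U)$ is $\frac12\la\lambda,\lambda\ra$, and it is attained exactly on $C^\infty(U)e^\lambda$.

Let $\cW^{\Lambda^*}$ and $\cW^\Lambda$ be the sums of the $\cW_\lambda$ over $\Lambda^*$ and over $\Lambda$. Identify $E^\flat$ with the invariant Courant algebroid of $U\times\TT$ by $\xi\mapsto X_\xi$ and $p\mapsto d\la p,\theta\ra$. Comparing Poincar\'e-Birkhoff-Witt bases gives the first of the identifications
\begin{equation}\label{flat}
\cU(U\times\TT,0)=\cW^{\Lambda^*},\qquad\cU(U\times\wh\TT,0)=\cW^{\Lambda}.
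\end{equation}
Under it $e^p=e^{\la p,\theta\ra}$, $J_p=\partial\la p,\theta\ra$, $J_\xi=L_{X_\xi}$ and $\bG=Q+G$. The second identification is the same statement for the dual torus $\wh\TT$, whose character lattice is $\Lambda$. There $\xi\mapsto d\la\xi,\wh\theta\ra$, $p\mapsto\wh X_p$ and $e^w=e^{\la w,\wh\theta\ra}$.

\begin{lemma}\label{lem:pushout}
Two vertex algebra homomorphisms $\cW^{\Lambda^*}(U)\to V$ and $\cW^\Lambda(U)\to V$ that agree on $\cW_0(U)$ extend to a unique homomorphism $\cW(U)\to V$.
\end{lemma}

\begin{proof}
The images of $J_\eta,e^w,e^p$ satisfy the hypotheses of Lemma \ref{lem:lattice}, so we get a homomorphism $V_\Gamma\to V$. These generators commute with the image of $\Och(U)\otimes\cE(\gh)$, so we get a homomorphism on the tensor product. It is unique because the two subalgebras generate $\cW(U)$.
\end{proof}

\subsection{Winding extensions}

\begin{definition}\label{def:winding}
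A \emph{winding extension} of $\cU(Z,H)$ is a sheaf $\cV=\bigoplus_{\lambda\in\Gamma}\cV_\lambda$ of SUSY vertex algebras on $M$, graded by $\Gamma$ and by NS-weight, with $\cV_{(0,p)}=\cU(Z,H)_p$. We require that each point have a neighbourhood $U$ and even sections $s_w\in\cV_{(w,0)}(U)$, $w\in\Lambda$, of NS-weight zero, with the following properties.
\begin{enumerate}[(W1)]
\item The $s_w$ commute with each other, $s_0=1$, and $\no{s_ws_{w'}}=s_{w+w'}$.
\item The $s_w$ commute with $C^\infty(U)$ and with $\psi_e$ for all sections $e$ of $E|_U$.
\item $Ss_w=\no{\psi_{X_w+\alpha_w}s_w}$ for some $\alpha_w\in\Omega^1(U)$.
\item The stalks of $\cV|_U$ are generated by $\cU(Z,H)$ and the $s_w$.
\end{enumerate}
We call $(s_w)$ a \emph{winding frame}. An isomorphism of winding extensions preserves $S$ and the gradings, and is the identity on $\cU(Z,H)$.
\end{definition}

The restriction to finitely many Fourier modes is natural here. In $V_\Gamma$ the OPE of $e^p$ with $e^w$ has a pole of order $-p(w)$, which is unbounded in $p$ when $w\neq0$.

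\section{T-duality for principal torus bundles with flux}\label{s:tdual}

Let $\wh Z\to M$ be a principal $\wh\TT$-bundle with connection $\wh A=\wh A_ap^a$ and curvature $\wh F$. Following \cite{BEM,BHM}, we call $(Z,H)$ and $(\wh Z,\wh H)$ a \emph{T-dual pair} if there is a $3$-form $H^{(3)}$ on $M$ with
\begin{equation}\label{pair}
H=H^{(3)}+A^a\wedge\wh F_a,\qquad\wh H=H^{(3)}+\wh A_a\wedge F^a,\qquad dH^{(3)}+F^a\wedge\wh F_a=0 .
\end{equation}
In the usual setting the connections are unitary and, with our normalization of $\theta$, the fluxes are real with periods in $4\pi^2\ZZ$. We need neither assumption.

The Cavalcanti-Gualtieri isomorphism $\tau:E\to\wh E$ of \cite{CG} fixes $1$-forms on $M$, matches the horizontal lifts, and satisfies
\[
\tau(X_\xi)=\la\xi,\wh A\ra,\qquad\tau(\la p,A\ra)=\wh X_p .
\]
We normalize the Hori transform as the unique map of Clifford modules with
\begin{equation}\label{hori}
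T(1)=\wh A_1\wedge\dots\wedge\wh A_n,\qquad T(e\cdot\omega)=(-1)^n\tau(e)\cdot T(\omega).
\end{equation}
For $n=1$ this is the map $G_0+A\wedge G_1\mapsto\wh A\wedge G_0-G_1$ of \cite[\S5]{LM1}. The next lemma is a local form of the Buscher rules.

\begin{lemma}\label{lem:buscher}
Trivialize both bundles over a coordinate ball $U$, so that $A=d\theta+\kappa$ and $\wh A=d\wh\theta+\wh\kappa$. There are invariant primitives $B$ of $H$ and $\wh B$ of $\wh H$ over $U$ such that $\Phi_{\wh B}\circ\tau=\Phi_B$ as maps $E|_U\to E^\flat$, and
\begin{equation}\label{Phivert}
\Phi_B(X_\xi+\la p,A\ra)=(\xi,p)+\la\xi,\wh\kappa\ra+\la p,\kappa\ra .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{pair} we can solve $dB_0=H^{(3)}+\kappa^a\wedge d\wh\kappa_a$ on $U$. Put
\[
B=B_0-d\theta^a\wedge\wh\kappa_a,\qquad\wh B=B_0+\kappa^a\wedge\wh\kappa_a-d\wh\theta_a\wedge\kappa^a .
\]
Then $dB=H$ and $d\wh B=\wh H$. Both $\Phi_B$ and $\Phi_{\wh B}\circ\tau$ fix the $1$-forms on $U$ and satisfy \eqref{Phivert}. Both send $X^h$ to
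\[
X-(\kappa(X),\wh\kappa(X))-\iota_XB_0-\kappa^a(X)\,\wh\kappa_a .\qedhere
\]
\end{proof}

Together with \eqref{flat}, these primitives give isomorphisms of SUSY vertex algebra sheaves
\begin{equation}\label{triv}
\Phi:\cU(Z,H)|_U\to\cW^{\Lambda^*},\qquad\wh\Phi:\cU(\wh Z,\wh H)|_U\to\cW^\Lambda .
\end{equation}

\section{Chiral T-duality}\label{s:chiral}

\subsection{The twisted differentials}
Fix a T-dual pair. We regard the generators $\wh c_a,\wh b^a$ of $\wh\cE$ as the forms $\wh A_a$ and the vertical contractions on $\wh Z$. Our exotic complex is the weight-graded sheaf of vertex algebras $\cA=\cC\otimes\wh\cE$, with the operator
\[
D^{\rm ex}=\nabla+(\no{\wh F_a\wh b^a})_0+\wh H_0+(\no{L_a\wh b^a})_0,\qquad\wh H=H^{(3)}+\no{F^a\wh c_a}.
\]
In weight zero, the part of $\cA$ of momentum $p$ consists of the invariant forms on $\wh Z$ with values in the line bundle associated to $Z$ by $p$. On this part, $D^{\rm ex}$ is the exterior covariant derivative plus $\wh H\wedge{}+\iota_{\wh X_p}$. For $n=1$ this is the exotic differential of \cite{HM2}.

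\begin{theorem}[T-duality of twisted chiral de Rham complexes]\label{thm:chain}
Let $(Z,H)$ and $(\wh Z,\wh H)$ be a T-dual pair of rank $n$ over any manifold $M$.
\begin{enumerate}
\item The map $T^{\ch}=1\otimes t:\pi_*\Och_Z\to\cA$ is a weight-preserving isomorphism of parity $n$, and $T^{\ch}D_H=(-1)^nD^{\rm ex}T^{\ch}$. In particular $(D^{\rm ex})^2=0$, and the inclusion $(\Omega(\wh Z)^{\wh\TT},d_{\wh H})\subset(\cA(M),D^{\rm ex})$ is a quasi-isomorphism.
\item It induces a weight-preserving isomorphism $T^{\ch}:\cQ_Z\to\cQ_{\wh Z}$ which equals $T$ in weight zero and satisfies $T^{\ch}D_H=(-1)^nD_{\wh H}T^{\ch}$ in every weight.
\end{enumerate}
\end{theorem}

\begin{proof}
Move $1\otimes t$ past \eqref{DH}. Each term acquires the sign $(-1)^n$, while $c^a_k$ becomes $\wh b^a_k$ and $b_{a,k}$ becomes $\wh c_{a,k}$. The resulting operator is
\begin{equation}\label{Dex}
\nabla+H^{(3)}_0+\sum_k\Big((L_a+\wh F_a)_{-k}\,\wh b^a_k+F^a_{-k}\,\wh c_{a,k}\Big)=D^{\rm ex}.
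\end{equation}
On invariant forms, $T^{\ch}$ satisfies \eqref{hori} by \eqref{flip}, so it equals $T$ there. The inclusion $\Omega(Z)^\TT\subset\Och(Z)$ is a quasi-isomorphism, by averaging and by the vanishing theorem recalled in \S\ref{s:cdr}. Applying $T^{\ch}$ proves (1).

By Lemma \ref{lem:red}, applied to both bundles, we have $\cQ_Z=\Och_M\otimes\cE$ and $\cQ_{\wh Z}=\Och_M\otimes\wh\cE$. In both cases $\nabla$ becomes the differential of $\Och_M$. Setting $L_a=0$ in \eqref{Dex} gives exactly the expression \eqref{DH} for $D_{\wh H}$ on $\cQ_{\wh Z}$. This proves (2).
\end{proof}

\begin{remark}
Let $\tau^{\ch}:\cQ_Z\to\cQ_{\wh Z}$ be the vertex algebra isomorphism that fixes $\Och_M$ and sends $b_a\mapsto\wh c_a$, $c^a\mapsto\wh b^a$. For $n=1$, the recursion
\[
T^{\ch}(\nu_k\mu)=(-1)^{|\nu|}\tau^{\ch}(\nu)_kT^{\ch}(\mu)
\]
of \cite{LM1} holds for the generators $\nu$ used there, provided the $k$-th mode of the inhomogeneous field $\tau^{\ch}(L_X)$ is taken separately on each weight component. It is stated in \cite{LM1} that the resulting map is not a chain map in positive weight. With this reading of the recursion, Theorem \ref{thm:chain} shows that it is.

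For $n=1$, the vertex algebra $\cA(M)$ is isomorphic to the exotic algebra of \cite{LM2}, since both are isomorphic to $\Och(Z)$. Part (1) gives, for $D^{\rm ex}$, the cohomology that \cite{LM2} expects for its own exotic differential. We make no claim about that differential.
\end{remark}

\subsection{Momentum and winding}

\begin{theorem}\label{thm:amalgam}
Let $(Z,H)$ and $(\wh Z,\wh H)$ be a T-dual pair.
\begin{enumerate}
\item There is an isomorphism $\tau^{\ch}:\cU(Z,H)_0\to\cU(\wh Z,\wh H)_0$ of sheaves of SUSY vertex algebras with $f\mapsto f$ and $\psi_e\mapsto\psi_{\tau(e)}$.
\item There is a $\Gamma$-graded sheaf $\cV$ of SUSY vertex algebras on $M$, locally isomorphic to $\cW$, with
\[
\bigoplus_{p\in\Lambda^*}\cV_{(0,p)}=\cU(Z,H),\qquad\bigoplus_{w\in\Lambda}\cV_{(w,0)}=\cU(\wh Z,\wh H).
\]
The two descriptions of $\cV_0$ are related by $\tau^{\ch}$.
\item The sheaf $\cV$ is a winding extension of $\cU(Z,H)$. After exchanging $\Lambda$ and $\Lambda^*$, it is also a winding extension of $\cU(\wh Z,\wh H)$.
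\end{enumerate}
\end{theorem}

\begin{proof}
Cover $M$ by balls as in Lemma \ref{lem:buscher}. On each ball, $\wh\Phi^{-1}\Phi$ is an isomorphism of the invariant subalgebras with $f\mapsto f$ and $\psi_e\mapsto\psi_{\tau(e)}$. These elements generate the invariant subalgebra as a SUSY vertex algebra, so the local maps agree on overlaps. This proves (1).

Let $U$ be any open subset of one of the balls. By Lemma \ref{lem:pushout}, the maps \eqref{triv} exhibit $\cW(U)$ as the pushout, in the category of vertex algebras, of the diagram
\[
\cU(Z,H)(U)\longleftarrow\cU(Z,H)_0(U)\stackrel{\tau^{\ch}}{\longrightarrow}\cU(\wh Z,\wh H)(U).
\]
This diagram does not depend on the ball or on the trivializations. On an overlap, the two copies of $\cW$ are therefore related by a unique isomorphism compatible with the maps \eqref{triv}. By uniqueness, these isomorphisms commute with restriction and satisfy the cocycle condition. They preserve $S$, the $\Gamma$-grading and the NS-weight, because they do so on the two generating subalgebras. Gluing gives (2).

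For (3), take $s_w=e^{\la w,\wh\theta\ra}\in\cU(\wh Z,\wh H)(U)$. Properties (W1), (W2) and (W4) hold in $\cW$. Since $d\la w,\wh\theta\ra=\tau(X_w-\la w,\wh\kappa\ra)$, property (W3) holds with $\alpha_w=-\la w,\wh\kappa\ra$. The statement for $\wh Z$ follows in the same way from the functions $e^{\la p,\theta\ra}$.
\end{proof}

We now show that every winding extension arises in this way.

\begin{theorem}[Classification of winding extensions]\label{thm:class}
Let $H$ be any invariant closed $3$-form on $Z$. The following are equivalent.
\begin{enumerate}[(a)]
\item $\cU(Z,H)$ has a winding extension.
\item Each $\iota_{X_a}H$ is the pullback of a closed $2$-form on $M$ with periods in $2\pi i\ZZ$.
\item $(Z,H)$ belongs to a T-dual pair.
\end{enumerate}
Isomorphism classes of winding extensions correspond bijectively to isomorphism classes of $n$-tuples of complex line bundles with connection on $M$, with curvatures $-\iota_{X_a}H$. Every winding extension is isomorphic to the sheaf $\cV$ of a T-dual pair.
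\end{theorem}

\begin{proof}
A closed $2$-form is the curvature of a complex line bundle exactly when its periods lie in $2\pi i\ZZ$. Hence (b) is equivalent to the existence of $(\wh Z,\wh A)$ with $\wh F_a=\iota_{X_a}H$. In that case $H-A^a\wedge\wh F_a$ is basic, which gives \eqref{pair}. So (b) and (c) are equivalent, and they imply (a) by Theorem \ref{thm:amalgam}.

Now let $\cV$ be a winding extension, with a winding frame on a coordinate ball $U$. Put $e_w=X_w+\alpha_w$.

\emph{Step 1: the flux.} Let $e$ be a section of $E$ and $k\ge0$. Applying $S$ to $(\psi_e)_{(k)}s_w=0$ and using (W3) gives
\begin{equation}\label{Js}
(J_e)_{(k)}s_w=(\psi_e)_{(k)}(\psi_{e_w})_{(-1)}s_w=\delta_{k,0}\,\no{\la e,e_w\ra s_w}.
\end{equation}
The derivation $(J_e)_{(0)}$ commutes with $S$, because $SJ_e=\partial\psi_e$. Applying it to (W3) and cancelling the common term gives
\[
\no{\psi_{d\la e,e_w\ra}s_w}=\no{\psi_{[e,e_w]_H}s_w}.
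\]
Multiply by $s_{-w}$ and use \eqref{derived} to get $[e_w,e]_H=0$. For invariant $e=Y+\beta$ we have $[e_w,e]_H=-\iota_Y(d\alpha_w+\iota_{X_w}H)$. Hence
\begin{equation}\label{curv}
\iota_{X_w}H=-d\alpha_w .
\end{equation}
Applying $S$ to (W1) shows that $\alpha_w$ is additive in $w$. Thus $\alpha_w=-\la w,\wh\kappa\ra$ for a $\gt^*$-valued $1$-form $\wh\kappa$ on $U$. By \eqref{curv}, the bundle $U\times\wh\TT$ with connection $d\wh\theta+\wh\kappa$ gives a T-dual of $(Z,H)$ over $U$.

\emph{Step 2: the local structure.} Use this local T-dual and \eqref{triv} to identify $\cU(Z,H)|_U$ with $\cW^{\Lambda^*}$. By \eqref{Phivert}, $e_w$ becomes the constant section $w$. Then \eqref{Js} says that $s_w$ commutes with the $\beta_i$, and that $J_\eta(z)s_w(y)\sim\la\eta,w\ra s_w(y)(z-y)^{-1}$. Since $(\psi_w)_{(-1)}^2=0$, we also have
\[
\partial s_w=S\,\no{\psi_ws_w}=\no{J_ws_w}.
\]
So Lemma \ref{lem:lattice} applies to the $s_w$ and the functions $e^p$, all of which commute with $\Och(U)\otimes\cE(\gh)$. We obtain a graded homomorphism $\cW\to\cV|_U$ that is the identity on $\cW^{\Lambda^*}$ and sends $e^w$ to $s_w$. It commutes with $S$, as one sees on generators, and it is surjective by (W4).

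If $v\in\cW_{(w,p)}$ lies in the kernel, then the coefficients of $Y(e^{-w},z)v$ lie in the kernel and in $\cW^{\Lambda^*}$, so they vanish. The operator $Y(e^{-w},z)$ is injective, by its formula as a product of exponentials and a shift operator. Hence $v=0$, and $\cW\cong\cV|_U$.

\emph{Step 3: the line bundles.} By Step 2, the part of $\cV_{(w,0)}$ of NS-weight zero is the sheaf of sections of a line bundle $\cL_w$, with local frame $s_w$. Any other winding frame has the form $s'_w=\no{g_ws_w}$, where $g_{w+w'}=g_wg_{w'}$ and $g_0=1$. Conversely, any such functions give a winding frame. By (W3),
\[
\alpha'_w=\alpha_w+g_w^{-1}dg_w .
\]
The forms $\alpha_w$ therefore define a connection on $\cL_w$, with curvature $-\iota_{X_w}H$ by \eqref{curv}. This proves (b), and it assigns to $\cV$ the $n$-tuple $(\cL_{w_a})$.

Suppose that two extensions have isomorphic $n$-tuples. An isomorphism of the tuples matches winding frames having the same forms $\alpha_w$. By Step 2, it extends over each ball to a unique isomorphism of winding extensions, and these glue by uniqueness.

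Finally, consider any $n$-tuple with the stated curvatures. Choose Hermitian metrics, and let $\wh Z$ be the $\wh\TT$-bundle whose functions $e^{\la w_a,\wh\theta\ra}$ are local unit frames of these line bundles. The local forms $d\wh\theta+\wh\kappa$ glue to a connection $\wh A$ with $\wh F_a=\iota_{X_a}H$. By the proof of Theorem \ref{thm:amalgam}(3), the sheaf $\cV$ of this T-dual pair has the given $n$-tuple.
\end{proof}

For a T-dual pair, let $\cV(Z,H)$ be the winding extension of $\cU(Z,H)$ classified by the line bundles of $(\wh Z,\wh A)$. Let $\cV(\wh Z,\wh H)$ be the winding extension of $\cU(\wh Z,\wh H)$ classified by those of $(Z,A)$. By Theorem \ref{thm:class}, both are isomorphic to the sheaf $\cV$ of Theorem \ref{thm:amalgam}. This gives our main duality statement.

\begin{corollary}[T-duality with momentum and winding]\label{cor:main}
The map $\tau^{\ch}$ extends to an isomorphism $\cV(Z,H)\to\cV(\wh Z,\wh H)$ of sheaves of SUSY vertex algebras which exchanges momentum and winding. It carries the zero momentum part of $\cV(Z,H)$ onto $\cU(\wh Z,\wh H)$, and it carries $\cU(Z,H)$ onto the zero momentum part of $\cV(\wh Z,\wh H)$.
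\end{corollary}

For example, the Hopf bundle $S^3\to S^2$ without flux is T-dual to $S^2\times S^1$ with one unit of flux. The finite Fourier sums in $\Och(S^3)$, and those in the twisted chiral de Rham complex of $S^2\times S^1$, are the zero winding and zero momentum parts of a single vertex algebra.

\subsection{The Ramond sector}
We identify both sides of Corollary \ref{cor:main} with $\cV$. Fix a positive density on $M$, and use only charts in which it equals $|d\gamma^1\cdots d\gamma^m|$. For a section $e$ of $E$, let $\dv e$ be the divergence of its projection to $M$.

\begin{lemma}\label{lem:N=1}
The local vectors \eqref{G} glue to an $N=1$ superconformal vector $\bG\in\cV_0(M)$ of central charge $3\dim Z$, and $\bG_{(1)}\psi_e=\dv e$. The same vector is obtained from $Z$ and from $\wh Z$.
\end{lemma}

\begin{proof}
For constant $u$ we have $\bG_{(1)}(\psi_u)_{(-1)}f=(J_u)_{(0)}f=\dv(fu)$, so each local vector satisfies $\bG_{(1)}\psi_e=\dv e$. The relation $[\bG_{(1)},\bG_{(0)}]=2\bL_0$ then gives $\bG_{(1)}J_e=\psi_e-S\dv e$. Also $\bG_{(0)}=S$, and all other non-negative products of $\bG$ with $f,\psi_e,J_e$ vanish because they have negative NS-weight.

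The difference of two local vectors is therefore central in $\cW_0$. A central element is killed by all annihilation modes of the $J_{u_k}$ and $\psi_{u_k}$, so it is a function. The difference has NS-weight $\frac32$, so it vanishes. The last assertion holds because \eqref{G} is symmetric in $\Lambda$ and $\Lambda^*$.
\end{proof}

Let $e^k$ denote the local frame $d\gamma^i,A^a$ of the invariant $1$-forms on $Z$, and let $e_k$ be the dual frame $\partial_i^h,X_a$. The fields $\psi_{e^k},\psi_{e_k}$ generate a $bc$-system $\cE_{m+n}$. By Lemma \ref{lem:split}, we have locally $\cV=\cK\otimes\cE_{m+n}$, where $\cK$ is the commutant. Put
\[
K=K_M+K_\TT,\qquad K_M=\no{\psi_{d\gamma^i}\psi_{\partial_i^h}},\qquad K_\TT=\no{\psi_{A^a}\psi_{X_a}}.
\]
A change of coordinates with Jacobian matrix $g$ adds $\mathrm{tr}(g^{-1}\partial g)=\partial\log|\det g|$ to $K_M$. This vanishes for our charts, so $K$ is a global section. The same construction on $\wh Z$ gives $\wh K=K_M-K_\TT$.

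The automorphism $(-1)^{K_{(0)}}$ is the parity automorphism. This is clear on the generators $f$, $e^\lambda$ and $\psi_e$. For $J_e$, note that the elements of $\cV_0$ of NS-weight $\frac12$ are the $\psi_{e'}$, and no nonzero $\psi_{e'}$ lies in $\cK$. Hence each component of $J_e$ in $\cK\otimes\cE_{m+n}$ contains an even number of fermions.

We define the \emph{Ramond sector} $\cR$ of $(Z,H)$ to be the sheaf $\cV$ with the fields
\[
Y^R(v,z)=Y(\Delta(z)v,z),\qquad\Delta(z)=z^{-K_{(0)}/2}\exp\Big(\sum_{k\ge1}\frac{K_{(k)}}{2k}(-z)^{-k}\Big).
\]
Here $\Delta(z)$ is Li's operator for the current $-K/2$. By \cite[\S5]{Li}, this formula turns $\cE_{m+n}$ into a module over itself twisted by $(-1)^{K_{(0)}}$. Since $\Delta(z)$ acts only on the second factor of $\cK\otimes\cE_{m+n}$, the sheaf $\cR$ is a parity-twisted $\cV$-module. We define $\wh\cR$ in the same way from $\wh K$.

For $v$ of NS-weight $r$, write $Y^R(v,z)=\sum_{k\in\ZZ}v^R_kz^{-k-r}$. The commutator formula for twisted modules reads
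\begin{equation}\label{comm}
[v^R_k,u^R_l]=\sum_{j\ge0}\binom{k+r-1}{j}(v_{(j)}u)^R_{k+l}.
\end{equation}
The \emph{supercharge} is $\GG=\bG^R_0$. The $\psi_e$ are primary of NS-weight $\frac12$, so $K$ is primary of NS-weight $1$, and $K_{(1)}K=m+n$. Therefore
\[
\Delta(z)\bL=\bL-\frac{K}{2z}+\frac{m+n}{8z^2}.
\]
By \eqref{comm}, $\GG^2=\bL^R_0-3(m+n)/24$, that is,
\begin{equation}\label{square}
\GG^2=N,\qquad N=\bL_0-\tfrac12K_{(0)} .
\end{equation}
The kernel of $N$ is thus a $\ZZ/2\ZZ$-graded complex, which we call the \emph{level-matched complex}.

On $\cK$ the operator $N$ is the NS-weight. On $\cE_{m+n}$ it is the weight for which $\psi_{e^k}$ and $\psi_{e_k}$ have weights $0$ and $1$. So the lowest eigenvalue of $N$ on $\cR_{(w,p)}$ is $p(w)$. Locally its eigenspace consists of the \emph{ground states} $e^\lambda\omega=(e^\lambda)_{(-1)}\omega$, where $\lambda=(w,p)$ and $\omega$ is an invariant form on $Z$, written as a polynomial in the $\psi_{e^k}$. On ground states, $f^R_0$ is multiplication by $f$ and $(\psi_e)^R_0$ is Clifford multiplication by $e$.

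\begin{lemma}\label{lem:ground}
For $\lambda=(w,p)$, in the trivializations of Lemma \ref{lem:buscher},
\[
\GG(e^\lambda\omega)=e^\lambda\big(d_H\omega+\iota_{X_w}\omega+(\la p,d\theta\ra-\la w,\wh\kappa\ra)\wedge\omega\big).
\]
\end{lemma}

\begin{proof}
First let $\lambda=0$. By \eqref{comm} and Lemma \ref{lem:N=1},
\begin{equation}\label{Gpsi}
[\GG,f^R_0]=(\psi_{df})^R_0,\qquad[\GG,(\psi_e)^R_0]=(J_e)^R_0+\tfrac12(\dv e)^R_0,
\end{equation}
and $[(J_e)^R_0,(\psi_{e'})^R_0]=(\psi_{[e,e']_H})^R_0$. Compare this with \eqref{derived}. On invariant forms, the odd operator $\GG-d_H$ is $C^\infty$-linear, and its double commutators with Clifford multiplications vanish. It is therefore Clifford multiplication by a section $x$ of $E$.

Let $e$ be one of the frame elements $e^k,e_k$. Then $\dv e=0$, so
\[
\la x,e\ra=(J_e)^R_0\,1-[d_H,e\,\cdot\,]1 .
\]
We compare the components of degree zero. The second term on the right is a $2$-form. By the formula for $\Delta(z)$, the degree zero component of the first term is $-\frac12K_{(1)}J_e$, and
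\[
K_{(1)}J_e=(J_e)_{(1)}K=\sum_k\la[e,e^k]_H,e_k\ra .
\]
This sum vanishes, because $[e,d\gamma^i]_H=0$ and $[e,A^a]_H$ is a basic $1$-form. Hence $x=0$ and $\GG=d_H$.

For general $\lambda$, we have $Se^\lambda=\no{\psi_{e_\lambda}e^\lambda}$, where $e_\lambda=X_w+\la p,d\theta\ra-\la w,\wh\kappa\ra$ by \eqref{Phivert}. Also $\bG_{(j)}e^\lambda=0$ for $j\ge1$, since $e^\lambda$ has the lowest NS-weight in its sector. The field $e^\lambda$ commutes with the functions and with all $\psi_e$, and hence with $K$. By \eqref{comm}, $[\GG,(e^\lambda)_{(-1)}]$ is therefore the coefficient of $z^{-1/2}$ in $Y(e^\lambda,z)Y^R(\psi_{e_\lambda},z)$. Applied to $\omega$, this series equals $z^{-1/2}\big(e^\lambda(e_\lambda\cdot\omega)+O(z)\big)$. The formula follows.
\end{proof}

\begin{theorem}[T-duality of Ramond sectors]\label{thm:ramond}
Let $(Z,H)$ and $(\wh Z,\wh H)$ be a T-dual pair of rank $n$.
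\begin{enumerate}
\item There is a $\Gamma$-graded isomorphism $T^{\ch}:\cR\to\wh\cR$ of parity $n$ such that
\[
T^{\ch}\,Y^R(v,z)=(-1)^{n|v|}\,Y^{\wh R}(v,z)\,T^{\ch}\qquad\text{for every }v\in\cV .
\]
In particular, $T^{\ch}\GG=(-1)^n\wh\GG T^{\ch}$, and $T^{\ch}$ is an isomorphism of the level-matched complexes.
\item The zero winding part of the level-matched complex of $(Z,H)$ is the complex of forms on $Z$ with finitely many Fourier modes, with differential $d_H$. On invariant forms, $T^{\ch}$ is the Hori transform $T$.
\item The cohomology of the global sections of the level-matched complex is $H^\bullet(Z,H)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The global sections $b_a=\psi_{X_a}$ and $c^a=\psi_{A^a}$ generate a copy of $\cE$. Hence $\cV=\cV'\otimes\cE$, with $K_M\in\cV'$ and $K_\TT\in\cE$. Seen from $\wh Z$, the same subalgebra $\cE$ is $\wh\cE$, with $\wh c_a=b_a$ and $\wh b^a=c^a$.

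The twisted modules $\cR$ and $\wh\cR$ have the same first tensor factor. On the second factor, the twisted modes of $b_a,c^a$ are $b_{a,k},c^a_k$ in $\cR$, and they are $\wh c_{a,k},\wh b^a_k$ in $\wh\cR$. By \eqref{flip}, the map $T^{\ch}=1\otimes t$ satisfies the identity in (1) for $v\in\cV'$ and for $v=b_a,c^a$. These elements generate $\cV$, and a twisted module structure is determined by the fields of a generating set. This proves (1).

For $w=0$, the kernel of $N$ consists of the ground states, so the first claim of (2) follows from Lemma \ref{lem:ground}. The second follows by comparing (1) and \eqref{flip} with \eqref{hori}.

The sector $\lambda=0$ of the level-matched complex is $(\Omega(Z)^\TT,d_H)$, so for (3) it remains to show that each sector $\lambda\ne0$ is acyclic. Choose $\eta=(\xi,p')\in\gh$ with $\la\eta,\lambda\ra=1$, and let $e=X_\xi+\la p',A\ra$. By \eqref{Gpsi}, $(J_e)^R_0=[\GG,(\psi_e)^R_0]$ is a null-homotopic chain map. We show that it is invertible.

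Locally, \eqref{Phivert} gives $\Phi_B(e)=\eta+\alpha$ with $\alpha\in\Omega^1(U)$. The Heisenberg field $J_\eta$ commutes with $K$, and $d\alpha$ has $K_{(0)}$-eigenvalue $2$. Hence, by \eqref{Salpha}, on the sector $\lambda$ we have
\[
(J_e)^R_0=1+(d\alpha)_{(-1)}+(\no{\alpha_i\partial\gamma^i})_{(0)} .
\]
The last two operators commute. On $\ker N\cap\cR_\lambda$, the eigenvalues of $K_{(0)}$ and $\bL_0$ are bounded in terms of $m$, $n$ and $\lambda$, as one sees from $\cK\otimes\cE_{m+n}$. The first operator raises $K_{(0)}$ by $2$. The second lowers the filtration of $\cW_\lambda$ by the number of modes of the $\beta_i$, and that number is bounded when $\bL_0$ is. So $(J_e)^R_0-1$ is nilpotent, of an order independent of the chart. Thus $(J_e)^R_0$ is invertible on global sections, and the sector is acyclic.
\end{proof}

By Lemma \ref{lem:ground}, the zero momentum part of the level-matched complex consists of the invariant forms on $Z$ with values in the line bundles $\cL_w$. Its differential is the exterior covariant derivative plus $H\wedge{}+\iota_{X_w}$, as in \cite{HM2}. The level-matched complex therefore contains both the ordinary and the exotic forms on $Z$, and $T^{\ch}$ sends each kind to the other kind on $\wh Z$. It also contains the excited states with $p(w)<0$, which carry momentum and winding at the same time.

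\end{document}
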